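# Complete Phase Space Picture for Rolling Solutions of the Tippe Top

Claude

*Autonomous unpublished manuscript*

**Abstract.** An axially symmetric sphere with shifted center of mass, rolling on a plane, has three integrals of motion $(D,\lambda,E)$, and its inclination angle moves in an effective potential. We determine the shape of this potential for all moments of inertia and all values of the integrals. One explicit inequality divides the spheres into exactly two types. For the first type the potential always has a single well and all precessions are stable, as for the Lagrange top. For the second type it has two wells over a pair of three-cusped regions of the $(D,\lambda)$-plane, and a single well elsewhere. Every inverting tippe top is of the first type, although its potential need not be convex in $\cos\theta$.

*Key words:* nonholonomic dynamics; Routh sphere; tippe top; effective potential; bifurcation diagram

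*Mathematics Subject Classification:* 70E18; 70E40; 70E50; 70F25

## 1 Introduction

The standard model of the tippe top (TT) is a sphere of mass $m$ and radius $R$ with central moments of inertia $I_1=I_2$ and $I_3$. Its center of mass (CM) lies on the symmetry axis, at distance $\alpha R$ from the geometric center, $0<\alpha<1$. With sliding friction, a fast top turns over when $\gamma=I_1/I_3$ lies between $1-\alpha$ and $1+\alpha$ [10].

When sliding is forbidden one obtains the rolling tippe top (rTT), also called Routh's sphere. It conserves the Routh integral $D$, the Jellett integral $\lambda$ and the energy $E$. The inclination angle $\theta$ then obeys a separation equation with an effective potential $V(\cos\theta,D,\lambda)$ [1, 4, 11]. To know which motions belong to a point $(D,\lambda,E)$, one has to know the critical points of $V$.

Glad, Petersson and Rauch-Wojciechowski [3] described the rTT in the space $(D,\lambda,E)$ by analogy with the Lagrange top (LT). They proved that $V$ is convex in $z=\cos\theta$ on the two lines $D=0$ and $\lambda=0$. Rutstam [12] simplified $V$ and singled out a codimension one family of spheres for which it is rational. For that family Rauch-Wojciechowski and Rutstam [9] proved convexity for all $(D,\lambda)$ and showed that the minimum travels from one pole to the other during inversion. They expected their reasoning to carry over to general parameters.

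The analogy with the LT has limits, however. Magomedov [7] found unstable precessions numerically, in the special case where the CM can pass through its highest position. Stability criteria for individual steady motions go back to Routh [11]. General solids of revolution are treated in [8, 13], and the monodromy associated with the unstable inverted rotation is due to Cushman [2]. We know of no earlier determination of the number of wells of $V$ for general parameters.

In this paper we settle this question for all spheres and all $(D,\lambda)$. Put $j=I_3/(mR^2)$ and
$$
\Delta=(1+\alpha)\big[2\gamma-(1+\alpha)(3-\alpha)\big]-(1+\alpha)(3+\alpha-\gamma)\,j-\gamma j^2 . \tag{1}
$$
We call a sphere of *type I* if $\Delta\le0$ and of *type II* if $\Delta>0$.

For type I, the potential is strictly convex in a new coordinate that does not depend on $(D,\lambda)$. All precessions are then stable and all level sets of $(D,\lambda,E)$ are connected. For type II, there are at most three precessions with given $(D,\lambda)$, and a second well is present exactly over two opposite curvilinear triangles. Over these triangles one point $(D,\lambda,E)$ can represent two different nutational motions.

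Section 2 derives an identity for $V''$, and Section 3 obtains the criterion (1) from it. Section 4 counts the precessions. The resulting phase space picture is Theorem 1 in Section 5. Section 6 extends the results of [9] on the minimum of $V$ to all inverting tops.

## 2 Separation equation for rTT. Integrals of motion

Let $\hat{\boldsymbol 3}$ be the unit vector of the symmetry axis and $\hat{\boldsymbol z}$ the upward vertical. The vector from the CM to the contact point is $\boldsymbol a=R(\alpha\hat{\boldsymbol 3}-\hat{\boldsymbol z})$. With angular velocity $\boldsymbol\omega$ and inertia tensor $\mathbb I$, the rTT equations on the phase space $S^2\times\mathbb R^3$ are
$$
\frac{d}{dt}(\mathbb I\boldsymbol\omega)=m\,\boldsymbol a\times\Big[g\hat{\boldsymbol z}-\frac d{dt}(\boldsymbol\omega\times\boldsymbol a)\Big],\qquad \frac{d}{dt}\hat{\boldsymbol 3}=\boldsymbol\omega\times\hat{\boldsymbol 3}.
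$$
We assume only that $0<\alpha<1$ and $I_1,I_3>0$.

Use Euler angles $(\theta,\varphi,\psi)$, and put $z=\cos\theta$, $\beta=1/j$ and $d(z)=\gamma+\beta(\alpha-z)^2+\beta\gamma(1-z^2)$. The integrals of motion are [3]
$$
D=I_3\omega_3\sqrt{d(z)},\qquad \lambda=I_1\dot\varphi\sin^2\theta-(\alpha-z)I_3\omega_3,
$$
$$
E=M(z)\dot\theta^2+V(z,D,\lambda), \tag{2}
$$
where $M=\frac12[I_1+mR^2(1+\alpha^2-2\alpha z)]>0$. In the simplified form of [9, 12], the potential is
$$
V=mgR(1-\alpha z)+\frac{\big(\lambda\sqrt{d(z)}+(\alpha-z)D\big)^2}{2I_3\gamma^2(1-z^2)}+\frac{D^2-\beta\lambda^2}{2I_1}.
$$

A prime denotes $d/dz$. We abbreviate
$$
s=1-z^2,\qquad u=\alpha-z,\qquad w=1-\alpha z,\qquad k=\gamma j,
$$
$$
q=jd=k+u^2+\gamma s,\qquad P=j+w,\qquad \mu=(\gamma-1)(1+j)+\alpha^2,\qquad r=\frac{\mu}{qP}.
$$
For a function $f(z)$ we write $f_\pm=f(\pm1)$. Expansion gives
$$
s-zu=w,\qquad u^2+(1-\alpha^2)s=w^2,\qquad \Delta=2(1+\alpha)\mu-q_-P_- . \tag{3}
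$$
The rational family of [9, 12] is $\mu=0$.

Rescale the integrals by $A=\lambda\sqrt\beta/c$ and $B=D/c$, where $c=\gamma\sqrt{2mgR\alpha I_3}$. Up to a term independent of $z$, we then have $V=mgR\alpha\,U$ with
$$
U=W-z,\qquad W=\frac{N^2}{s},\qquad N=A\sqrt q+Bu .
$$

The axis can reach the pole $z=\pm1$ only if $N_\pm=0$, that is, on the line
$$
\Lambda_\pm:\qquad D=D_\pm(\lambda):=\pm\frac{\lambda\sqrt{d(\pm1)}}{1\mp\alpha}.
$$
Off $\Lambda_\pm$ we have $V\to+\infty$ as $z\to\pm1$. On $\Lambda_\pm$ the potential is analytic at $z=\pm1$, and the energy at that pole is $M_\pm|\boldsymbol\omega\times\hat{\boldsymbol 3}|^2+V_\pm$.

We use two standard consequences of (2).

*Level sets.* Over each $z\in(-1,1)$ with $V\le E$, the level set of $(D,\lambda,E)$ consists of two $\varphi$-circles with opposite $\dot\theta$. They merge when $V=E$. Over an accessible pole they merge into one circle or one point. Hence the components of the level set correspond to the components of $\{z\in[-1,1]:V\le E\}$.

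*Stationary motions.* Differentiating (2) gives $2M\ddot\theta+M_\theta\dot\theta^2+V_\theta=0$ for $\dot\theta\ne0$, and by continuity for $\dot\theta=0$. So the precessions, which are circles in phase space, correspond to the critical points of $V$ in $(-1,1)$. The vertical rotations are points in phase space.

By stability we mean Lyapunov stability of such a circle or point. It holds exactly when its position $z_0$ is a strict local minimum of $V$ on $[-1,1]$. Indeed, at such a minimum the motion is isolated in its level set, so the sum of the squared deviations of $D,\lambda,E$ is a Lyapunov function. Otherwise, by analyticity, $V<V(z_0)$ on one side of $z_0$. Then (2) gives another solution that approaches the stationary motion as $t\to-\infty$.

We now compute $W''$. The quadratic $q$ satisfies $q+\frac12uq'=\gamma P$ and $2qq''-q'^2=-4\gamma\mu$. Therefore
$$
N+uN'=\frac{A\gamma P}{\sqrt q},\qquad N''=-\frac{A\gamma\mu}{q^{3/2}}=-r(N+uN'). \tag{4}
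$$
In particular, $N=N'=0$ at one point forces $A=B=0$.

Put $\Omega=N/s$ and $X=N'+z\Omega$. Then $W'=2\Omega X$, and (3), (4) give
$$
s\Omega'=X+z\Omega,\qquad sX'=\Omega+zX-rs(w\Omega+uX). \tag{5}
$$
Consequently
$$
\tfrac12sW''=X^2+(2z-rsu)\,\Omega X+(1-rsw)\,\Omega^2 .
$$
The last coefficient equals $Q/(qP)$, where
$$
Q=qP-\mu sw=kj+k(1-\alpha z^3)+j(u^2+sw)+w^3>0 . \tag{6}
$$
We may therefore define two functions that depend on the sphere but not on $(D,\lambda)$:
$$
\sigma(z)=\sqrt{1-rsw}>0,\qquad \Phi(z)=rsu-2z-2\sigma .
$$
Completing the square gives the following result.

**Proposition 1.** *For each $z\in(-1,1)$ the linear map $(A,B)\mapsto(\Omega,X)$ is bijective, and*
$$
W'=2\Omega X,\qquad sW''+\Phi W'=2(X-\sigma\Omega)^2 . \tag{7}
$$
*In terms of $U$,*
$$
sU''+\Phi U'=2(X-\sigma\Omega)^2-\Phi . \tag{8}
$$

## 3 Stability of precessional motions

The precessions with a given inclination $z$ form the hyperbola $2\Omega X=1$, which meets the line $X=\sigma\Omega$. By (8), the least value of $sU''$ over all these precessions is exactly $-\Phi(z)$. So we need the sign of $\Phi$. It is decided by the behavior at $z=-1$.

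**Proposition 2.** *If $\Delta\le0$, then $\Phi<0$ on $(-1,1)$. If $\Delta>0$, then $\Phi$ has exactly one zero $z_*$ in $(-1,1)$. This zero is simple, $z_*<\frac12$, and $\Phi$ has the sign of $z_*-z$.*

*Proof.* Put $v=u/w$. By (3), $|v|\le1$, and
$$
\Phi=v(1-\sigma^2)-2z-2\sigma .
$$

*The case $\mu\le0$.* Here $\Delta<0$ and $\sigma\ge1$. If $v\ge0$, then $\Phi\le-2z-2<0$.

If $v<0$, then $z>0$. We have $|\mu|\le j+1-\alpha^2$, $s\le2w$ and $(1-\alpha^2)s\le w^2$. These give $|\mu|s\le2Pw$, and hence
$$
(\sigma^2-1)v^2=\frac{|\mu|s}{Pw}\cdot\frac{u^2}{q}\le2 .
$$
Thus $\Phi<\sqrt{2(\sigma^2-1)}-2\sigma<0$.

*The case $\mu>0$.* Now $0<\sigma<1$. Put
$$
y=v-2z=\frac{\alpha-3z+2\alpha z^2}{w},\qquad\text{so that}\qquad \Phi=y-2\sigma-v\sigma^2 .
$$
The numerator of $y$ is convex, positive on $[-1,0]$, and negative at $z=\alpha,\frac12,1$. So $y$ has one zero $z_\alpha$ in $[-1,1]$, and $0<z_\alpha<\min(\alpha,\frac12)$.

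For $z\ge z_\alpha$ we have $\Phi<0$. When $v\ge0$ this follows from $y\le0$. When $v<0$ it follows from the first expression for $\Phi$.

Let $-1<z<z_\alpha$, so that $v,y>0$. Define
$$
\sigma_c=\frac{y}{1+\sqrt{1+vy}},\qquad p=\frac{v}{1+\sqrt{1+vy}}\in\big(0,\tfrac12\big].
$$
The number $\sigma_c$ is the positive root of $y-2x-vx^2$. This polynomial equals $-2z-2<0$ at $x=1$, so $\sigma_c<1$. Moreover,
$$
\Phi=(\sigma_c-\sigma)\big(2+v(\sigma_c+\sigma)\big). \tag{9}
$$
Solving the equation for $\sigma_c$ with respect to $v$, and using $p=v\sigma_c/y$, we get
$$
v=\frac{2(z+\sigma_c)}{1-\sigma_c^2},\qquad y=\frac{2\sigma_c(1+z\sigma_c)}{1-\sigma_c^2},\qquad p-z=\frac{s\sigma_c}{1+z\sigma_c}>0 .
$$
Since $\sigma^2/(1-\sigma^2)=Q/(\mu sw)$, it follows that
$$
H:=\frac{\mu s}{w^2}\left[\frac{\sigma_c^2}{1-\sigma_c^2}-\frac{\sigma^2}{1-\sigma^2}\right]
=\frac\mu2\cdot\frac yw\cdot\frac{p-z}{w}-\frac{Q}{w^3}. \tag{10}
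$$
By (9), $\Phi$ is $H$ times a smooth positive function. We claim that $H'<0$.

Direct differentiation, using (6), gives
$$
\Big(\frac Q{w^3}\Big)'=\frac{3\alpha jq}{w^4}>0,\qquad \Big(\frac yw\Big)'=\frac{2\alpha^2+\alpha z-3}{w^3}<0 .
$$
The function $p$ satisfies $yp^2+2p=v$, whence
$$
2(1+yp)\,p'=(1-p^2)v'+2p^2 .
$$
As $v'=-(1-\alpha^2)/w^2<0$, we obtain $p'\le p^2\le\frac14$. Together with $w<2$ and $\alpha p<\frac12$, this gives
$$
\Big(\frac{p-z}{w}\Big)'=\frac{p'w+\alpha p-1}{w^2}<0 .
$$
So the first term on the right of (10) is a product of positive decreasing factors, and the claim follows.

The right side of (10) is continuous on $[-1,z_\alpha]$ and negative at $z_\alpha$. At $z=-1$ we have $v=1$, $y=3$ and $p=\frac13$, so its value is
$$
\frac{2(1+\alpha)\mu-q_-P_-}{(1+\alpha)^3}=\frac{\Delta}{(1+\alpha)^3}.
$$
Both assertions follow. ∎

**Corollary 1.** *For a sphere of type I there is a coordinate $\xi(z)$ on $(-1,1)$, independent of $(D,\lambda)$, in which $d^2V/d\xi^2>0$ for all $(D,\lambda)$. In particular, $V$ has at most one critical point, and it is a nondegenerate minimum.*

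*For a sphere of type II no such coordinate exists. An unstable precession with inclination $\theta$ exists exactly when $-1<\cos\theta\le z_*$.*

*Proof.* For type I take $\xi'=\exp\big(-\int_0^z\Phi/s\big)$. By (8) and Proposition 2,
$$
\frac{d^2U}{d\xi^2}=\frac{sU''+\Phi U'}{s\,\xi'^2}>0 .
$$

For type II, every critical point with $z>z_*$ has $U''>0$ by (8). For $z\le z_*$, choose $(A,B)$ so that $X=\sigma\Omega$ and $2\Omega X=1$ at $z$. If $z<z_*$, this critical point is a strict maximum. If $z=z_*$, then $U''=0$, and differentiating (8) gives $sU'''=-\Phi'\ne0$. This is an inflection point. ∎

Put $\gamma_0=\frac12(1+\alpha)(3-\alpha)$, so that $\max(\frac32,1+\alpha)<\gamma_0<2$. If $\gamma\le\gamma_0$, all three terms of (1) are nonpositive. Therefore **every sphere with $I_1\le\frac32I_3$, and every inverting TT, is of type I.** If $\gamma>\gamma_0$, the sphere is of type II for all small $j$.

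Type II occurs for ordinary bodies. Take a homogeneous spheroid with semiaxes $R/2,\,R/2,\,\sqrt3R/2$ inside a light spherical shell, and shift it by $R/10$ along its axis. Neglecting the mass of the shell, we have $\alpha=j=\frac1{10}$, $\gamma=2$ and $\Delta=\frac34$.

## 4 Number of precessional motions

We first record the behavior of $W$ at the inverted position. On $\Lambda_-$ we have $N_-=0$, and (4) gives
$$
N'_-=\frac{A\gamma P_-}{(1+\alpha)\sqrt{q_-}},\qquad N''_-=-(1+\alpha)r_-N'_- .
$$
Expanding $N^2/s$ at $z=-1$, we obtain for spheres of either type
$$
W'_-=\tfrac12(N'_-)^2=\frac{\lambda^2}{\lambda_*^2},\qquad W''_-=-\frac{\Delta}{q_-P_-}\,W'_- , \tag{11}
$$
where
$$
\lambda_*=\frac{2(1+\alpha)}{P_-}\sqrt{mgR\alpha I_3\,j\,q_-}
$$
is the classical threshold for gyroscopic stabilization of the inverted rotation [11].

In the rest of this section the sphere is of type II. Then $\gamma>1$, so $q$ has real zeros $x_1<-1$ and $x_2>1$. Put
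$$
\Gamma=\mathbb R\setminus(x_1,x_2),\qquad \nu(x)=\frac2\pi\,\frac{|x-\alpha|\sqrt{-q(x)}}{x^2-1}\quad(x\in\Gamma).
$$
The function $\nu$ is bounded and nonnegative. We shall write $W'$ as a Cauchy integral and bound its zeros using the signs of the density. This is an instance of the classical variation diminishing principle [5].

**Proposition 3.** *For $-1<z<1$,*
$$
W'(z)=\frac{N_+^2}{2(1-z)^2}-\frac{N_-^2}{2(1+z)^2}-AB\int_\Gamma\frac{\nu(x)\,dx}{(x-z)^2}. \tag{12}
$$

*(i) If $AB\ge0$, then $U$ has at most one critical point, and it is a nondegenerate minimum.*

*(ii) If $AB<0$, then $W'>0$ wherever $W''\le0$. Moreover, $W'''$ has at most one zero, and $W''''>0$ there. Hence $W''$ has at most two zeros and $U'$ at most three, counted with multiplicity.*

*Proof.* The function $\sqrt q$ extends holomorphically to $\mathbb C\setminus\Gamma$. Its boundary value at $x+i0$, $x\in\Gamma$, is $-i\,\mathrm{sgn}(x)\sqrt{-q(x)}$. Thus
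$$
W_0=W-\frac{N_+^2}{2(1-z)}-\frac{N_-^2}{2(1+z)}
$$
is holomorphic and bounded on $\mathbb C\setminus\Gamma$.

Only the term $2ABu\sqrt q/s$ of $W$ jumps across $\Gamma$, and
$$
W_0(x+i0)-W_0(x-i0)=-2\pi i\,AB\,\nu(x).
$$
Apply Cauchy's formula for $W_0'$ to a large disc slit along $\Gamma$. The contribution of the circle tends to zero because $W_0$ is bounded. This proves (12).

For $|x|>1$, the function $(1+z)/|x-z|$ has positive derivative on $(-1,1)$, and $(1-z)/|x-z|$ has negative derivative.

If $AB\ge0$, it follows that
$$
(1-z)^2U'=\frac{N_+^2}2-\frac{N_-^2}2\Big(\frac{1-z}{1+z}\Big)^2-AB\int_\Gamma\Big(\frac{1-z}{x-z}\Big)^2\nu\,dx-(1-z)^2
$$
has positive derivative. This gives (i).

If $AB<0$, both functions
$$
(1+z)^2W'=\frac{N_+^2}2\Big(\frac{1+z}{1-z}\Big)^2-\frac{N_-^2}2+|AB|\int_\Gamma\Big(\frac{1+z}{x-z}\Big)^2\nu\,dx,
$$
$$
(1+z)^4W'''=3N_+^2\Big(\frac{1+z}{1-z}\Big)^4-3N_-^2+6|AB|\int_\Gamma\Big(\frac{1+z}{x-z}\Big)^4\nu\,dx \tag{13}
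$$
have positive derivatives. For the first function this means $2W'+(1+z)W''>0$, which is the first claim of (ii). The second function gives the claim about $W'''$, and Rolle's theorem gives the rest. ∎

Next we find the values of $(D,\lambda)$ at which a second well is present.

**Proposition 4.** *For a sphere of type II, the set of $(D,\lambda)$ for which $V$ has a local maximum in $(-1,1)$ has the form $\mathcal T\cup(-\mathcal T)$. Here $\mathcal T$ is a bounded open region whose closure lies in the quadrant $D<0<\lambda$. Its boundary is a simple closed curve made of three analytic arcs that meet in three cusps. One cusp is the point $(D_-(\lambda_*),\lambda_*)$.*

*Proof.* By Proposition 3(i) and the symmetry $(A,B)\mapsto(-A,-B)$, it suffices to take $B=-\tau A$ with $A,\tau>0$. Write $W=A^2W_\tau$. The critical points of $U$ solve
$$
W_\tau'(z)=A^{-2}. \tag{14}
$$
For $W_\tau$ the boundary values of $N$ are
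$$
N_+=\sqrt{q_+}+(1-\alpha)\tau>0,\qquad N_-=(1+\alpha)(\tau_0-\tau),\qquad\text{where }\ \tau_0=\frac{\sqrt{q_-}}{1+\alpha}.
$$

*Step 1. The open set $\mathcal O=\{(z,\tau):W_\tau''(z)<0\}$ is connected.* On $\mathcal O$ we have $W_\tau'>0$ by Proposition 3(ii). Then (7) gives $\Phi>0$, that is, $z<z_*$. Conversely, the proof of Corollary 1 makes each $z<z_*$ a nondegenerate maximum of some $U$. By Proposition 3(i), this $U$ has $AB<0$. So $\mathcal O$ projects onto the interval $(-1,z_*)$.

For fixed $z$, the function $W_\tau''(z)$ is quadratic in $\tau$, with leading coefficient
$$
\Big(\frac{u^2}s\Big)''=\frac{(1-\alpha)^2}{(1-z)^3}+\frac{(1+\alpha)^2}{(1+z)^3}>0 .
$$
So the fibers of this projection are intervals. Since the projection is an open map, $\mathcal O$ is connected.

The projection of $\mathcal O$ to the $\tau$-axis is therefore an interval $(\tau_1,\tau_2)$. It contains $\tau_0$ by (11). Formula (12) gives $W_\tau''\ge N_+^2/8-C\tau$, with $C$ independent of $z$ and $\tau$. This bound is positive for small and for large $\tau$. Hence
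$$
0<\tau_1<\tau_0<\tau_2<\infty .
$$

*Step 2. Zero is a regular value of $(z,\tau)\mapsto W_\tau''(z)$.* At a zero we have $2\Omega X=W_\tau'>0$, so $\eta=X/\Omega$ is positive. By Proposition 1, $\eta$ is a nonconstant Möbius function of $\tau$. Thus $(z,\eta)$ are local coordinates, and (7) reads
$$
\frac{sW_\tau''}{2\Omega^2}=(\eta-\sigma)^2-\Phi\eta .
$$
Suppose the right side vanishes together with its $\eta$-derivative. Then $\eta=\sigma$ and $\Phi=0$. Its $z$-derivative is then $-\eta\Phi'(z_*)$, which is nonzero by Proposition 2.

In particular, every zero lies in the closure of $\mathcal O$. So $W_\tau''>0$ on $(-1,1)$ whenever $\tau\notin[\tau_1,\tau_2]$.

*Step 3. The region.* Let $\tau_1<\tau<\tau_2$ and $\tau\ne\tau_0$. Then $W_\tau''\to+\infty$ at both poles. By Proposition 3(ii), it has exactly two zeros $\zeta_1<\zeta_2$, both simple.

For $\tau=\tau_0$ we have $W_\tau'''>0$ by (13). So $W_\tau''$ has one simple zero $\zeta_2$, and we put $\zeta_1=-1$.

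In both cases define $A_i(\tau)=W_\tau'(\zeta_i)^{-1/2}$, so that $0<A_1<A_2<\infty$. The function $W_\tau'$ rises from $-\infty$ to $A_1^{-2}$, falls to $A_2^{-2}$, and rises to $+\infty$. For $\tau=\tau_0$ the first branch is absent. By (14), $U$ has an interior local maximum exactly on
$$
\mathcal T=\{\tau_1<\tau<\tau_2,\ \ A_1(\tau)<A<A_2(\tau)\}. \tag{15}
$$
By the implicit function theorem, $A_2$ is analytic, and $A_1$ is analytic for $\tau\ne\tau_0$.

*Step 4. The cusps at $\tau_1$ and $\tau_2$.* For $\tau$ near $\tau_i$, $i=1,2$, we have $W_\tau''\to+\infty$ at both poles uniformly. Hence the nonnegative function $W_{\tau_i}''$ has a zero $\zeta$. There $W_{\tau_i}'''=0$, so this zero is unique and $W_{\tau_i}''''(\zeta)>0$. By Step 2, $\partial_\tau W_\tau''\ne0$ at $(\zeta,\tau_i)$.

The zero curve is therefore $\tau-\tau_i=c_i(z-\zeta)^2+\cdots$ with $c_i\ne0$. So $A_1$ and $A_2$ have the common limit $W'_{\tau_i}(\zeta)^{-1/2}$, and
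$$
A_1^{-2}-A_2^{-2}=-\int_{\zeta_1}^{\zeta_2}W_\tau''\,dz\sim C_i|\tau-\tau_i|^{3/2},\qquad C_i>0 .
$$
This is a semicubical cusp.

*Step 5. The cusp at $\tau_0$.* Write
$$
W_\tau=\frac{N_-^2}{2(1+z)}+G(z,\tau),
$$
where $G$ is analytic near $(-1,\tau_0)$. By (11), $\kappa=-G''(-1,\tau_0)$ is positive.

Near this point the equation $W_\tau''=0$ reads $(1+z)(-G'')^{1/3}=|N_-|^{2/3}$. Hence $1+\zeta_1\sim\kappa^{-1/3}|N_-|^{2/3}$, and
$$
A_1(\tau)^{-2}=G'(\zeta_1,\tau)+\tfrac12(1+\zeta_1)G''(\zeta_1,\tau)
=A_1(\tau_0)^{-2}-\tfrac32|\kappa N_-|^{2/3}(1+o(1)).
$$
So $A_1$ is continuous at $\tau_0$ and has a cusp of the form $|\tau-\tau_0|^{2/3}$. By (11), this cusp lies at $\lambda=\lambda_*$. ∎

The line $\Lambda_-$ enters $\mathcal T$ through this last cusp. It leaves through the opposite side, at the value $\lambda_{**}>\lambda_*$ that corresponds to $A_2(\tau_0)$.

## 5 Phase space of rTT

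We can now list the motions above every point $(D,\lambda)$. For type I we set $\mathcal T=\emptyset$. In cases a)–c) the point is off the lines $\Lambda_\pm$. Each level set is then the product of the curve (2) in the $(\theta,\dot\theta)$-plane with the $\varphi$-circle. The critical points are read off from Corollary 1, Proposition 3 and the proof of Proposition 4.

**a) Outside the closure of $\pm\mathcal T$.** The potential has one critical point, a nondegenerate minimum. The lowest energy gives a stable precession. Each higher energy gives one torus of nutational motions, as for the LT.

**b) Inside $\pm\mathcal T$.** The potential has two nondegenerate minima, with values $E_1\le E_2$. They are separated by a nondegenerate maximum with value $E_s$. Each minimum is a stable precession. The other levels are as follows.

| Energy | Level set |
|---|---|
| $E_1<E<E_2$ | one torus |
| $E_2<E<E_s$ | two tori, with disjoint nutational bands |
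| $E=E_s$ | a figure eight times a circle: an unstable precession and two families of homoclinic motions |
| $E>E_s$ | one torus |

**c) On the boundary of $\pm\mathcal T$.** Along the arcs, one minimum has merged with the maximum into an inflection point. So there is one stable and one unstable precession. At the cusps $\tau_1,\tau_2$ there is a single critical point, with $U''=U'''=0<U''''$. It is a stable precession.

**d) On $\Lambda_+$, including $D=\lambda=0$.** Here $W\ge0$ and $W_+=0$, so $U'_+<0$. Also $AB\ge0$, so for either type $U'$ can cross zero only upward. Hence $U'<0$ on $(-1,1)$. There is no precession, and the upright rotation $\theta=0$ is stable. For $D=\lambda=0$ the inverted rest position is unstable.

**e) On $\Lambda_-$ with $\lambda\ne0$, type I.** By (11), $U'_-=\lambda^2/\lambda_*^2-1$, while $U'\to+\infty$ as $z\to1$. Every interior zero of $U'$ is a simple upward crossing.

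- (i) For $|\lambda|<\lambda_*$ there is one stable precession, and the inverted rotation $\theta=\pi$ is unstable.
- (ii) For $|\lambda|>\lambda_*$ we have $U'>0$ on $(-1,1)$. There is no precession, and the inverted rotation is stable.
- (iii) For $|\lambda|=\lambda_*$, passing to the limit in (ii) gives $U'\ge0$. Since zeros are simple, $U'>0$ on $(-1,1)$, and the conclusion of (ii) holds.

**f) On $\Lambda_-$ with $\lambda\ne0$, type II.** Here $U'$ first decreases from $\lambda^2/\lambda_*^2-1$ and then increases to $+\infty$.

- (i) For $|\lambda|\le\lambda_*$ there is one stable precession, and the inverted rotation is unstable.
- (ii) For $\lambda_*<|\lambda|<\lambda_{**}$ the inverted rotation is stable. It coexists with one unstable and one stable precession.
- (iii) For $|\lambda|\ge\lambda_{**}$ the inverted rotation is stable. The two precessions merge into one unstable precession at $|\lambda|=\lambda_{**}$ and are absent beyond it.

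Together with the description of level sets in Section 2, this proves the main result.

**Theorem 1.** *Let $0<\alpha<1$ and $I_1,I_3>0$, and let $\Delta$ be given by (1). Cases a)–f) cover all values of $(D,\lambda)$, and the following alternative holds.*

1. *If $\Delta\le0$, each $(D,\lambda)$ carries at most one precession, and every precession is stable. Every nonempty level set of $(D,\lambda,E)$ is connected. The inverted rotation is stable exactly when $|\lambda|\ge\lambda_*$.*

2. *If $\Delta>0$, each $(D,\lambda)$ carries at most three precessions, of which at most one is unstable. There are three exactly on $(\mathcal T\cup-\mathcal T)\setminus\Lambda_-$, where $\mathcal T$ is the nonempty three-cusped region (15). Every level set has at most two components. Two components occur for some $E$ exactly when $(D,\lambda)\in\mathcal T\cup-\mathcal T$. The inverted rotation is stable exactly when $|\lambda|>\lambda_*$.*

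The second well also affects the minimal energy surface $E=\min_zV$ considered in [3]. Fix $\tau\in(\tau_1,\tau_2)$ and put $h=A^{-2}$. Let $z_1<z_3$ be the two local minima of $W_\tau-hz$, with $z_1=-1$ when $\tau=\tau_0$. The value at $z_3$ minus the value at $z_1$ has $h$-derivative $z_1-z_3<0$. This difference is negative at $A=A_1$ and positive at $A=A_2$.

Each ray through $\mathcal T$ therefore contains exactly one point at which the wells are equally deep. At that point the inclination of least energy jumps, and the minimal surface has a crease.

## 6 Effective potential of the inverting TT

For the sliding TT, $\lambda$ is still conserved, and (2) holds with a time dependent $D$ and a modified energy. This is the main equation for the tippe top used in [9]. During an inversion with $\lambda>0$, the value of $D$ passes from near $D_+(\lambda)$ to near $D_-(\lambda)$.

The analysis in [9] rests on convexity of $V$ in $z$, which fails for general inverting tops. On $\Lambda_+$, the expansion that gave (11) yields
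$$
W''_+=\tfrac12(N'_+)^2\Big(1-\frac{2(1-\alpha)\mu}{q_+P_+}\Big).
$$
Take a homogeneous ball of radius $R/2$ touching a light shell from inside. Then $\alpha=\frac12$, $\gamma=1$ and $j=\frac1{10}$, which is within the inverting range. The bracket equals $-\frac4{21}$, so $V$ is not convex on or near $\Lambda_+\setminus\{0\}$.

The conclusions of [9] about the minimum nevertheless hold in general, and the motion of the minimum is monotone.

**Proposition 5.** *Let the sphere be of type I and let $\lambda\ge\lambda_*$. For $D_-(\lambda)<D<D_+(\lambda)$, the unique minimum $z_{\min}(D)$ of $V$ is analytic in $D$, and $z_{\min}\to\pm1$ as $D\to D_\pm(\lambda)$. If moreover*
$$
(1-\gamma)(1+j)\le1, \tag{16}
$$
*then $dz_{\min}/dD>0$ on the whole interval.*

*Proof.* Analyticity follows from Corollary 1. By d) and e), $U'<0$ on $(-1,1)$ at $D=D_+$, and $U'>0$ on $(-1,1)$ at $D=D_-$. For each fixed $z$ the sign of $U'(z)$ persists for nearby $D$. This gives the two limits.

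For $D_-<D<D_+$ we have $N_\pm>0$. The function $N/\sqrt q$ is monotone, because $(u/\sqrt q)'=-\gamma P/q^{3/2}$. Hence $\Omega>0$ on $(-1,1)$.

From $\partial_BU=2u\Omega$ and (5),
$$
\partial_BU'=\frac{2K}{s},\qquad K=uX-w\Omega .
$$
Since $U''(z_{\min})>0$, it suffices to show that $K(z_{\min})<0$.

If $z_{\min}\ge\alpha$, then $u\le0$ there, and $X=1/(2\Omega)>0$. So $K(z_{\min})<0$.

On $(-1,\alpha)$ we show that $K<0$ everywhere. As $z\to-1$, we have $K=uN'+(zu-w)\Omega\to-\infty$. Equations (5) give
$$
sK'=2u\Omega-2wX-rsu(w\Omega+uX).
$$
At a zero of $K$ this becomes, by (3),
$$
K'=-\frac{2\Omega}{u}\Big(1-\alpha^2+\mu\,\frac{u^2w}{qP}\Big).
$$
Condition (16) says that $\mu\ge\alpha^2-1$, and $0<u^2w<qP$. So $K'<0$ at every zero. A function that starts negative cannot have a first zero of this kind. ∎

Condition (16) holds for every mass distribution contained in the sphere, since then $\gamma\ge\frac12$ and $j\le1$.

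The other hypotheses hold for every inverting top above the inversion threshold. Such a top is of type I by Section 3. In the present normalization of $\lambda$, the threshold of [9] is
$$
\lambda_{\rm thres}^2=\frac{mgR\alpha I_3(1+\alpha)^4}{1+\alpha-\gamma}.
$$
The positive numbers $j(1+\alpha-\gamma)$ and $q_-$ have sum $(1+\alpha)P_-$. The inequality between the arithmetic and geometric means therefore gives
$$
\frac{\lambda_*^2}{\lambda_{\rm thres}^2}=\frac{4j(1+\alpha-\gamma)\,q_-}{(1+\alpha)^2P_-^2}\le1 .
$$

## 7 Final remarks

The single well picture of [3], modelled on the LT, is valid for all $(D,\lambda)$ precisely when $\Delta\le0$. For the remaining spheres it fails only over two bounded triangles. There the numbers $(D,\lambda,E)$ must be supplemented by the choice of a well.

By (11), the sign of $\Delta$ is a local property of the inverted rotation. It selects one of the two familiar ways in which a sleeping top loses stability (see [6] for Hamiltonian symmetric tops). Propositions 2–4 show that for the rolling sphere this local sign determines the global picture.

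The motions specific to type II do not require unrealistic contact forces. In case f)(ii), let $|\lambda|$ decrease to $\lambda_*$. The unstable precession, and the homoclinic motions on its side facing the pole, then shrink to the inverted rotation. The contact force depends continuously on the state and equals $mg\hat{\boldsymbol z}$ at that rotation. So any positive coefficient of static friction sustains these motions when $|\lambda|$ is close enough to $\lambda_*$.

Section 6 concerns only the instantaneous potential of the sliding TT. It does not determine how $D$ changes in time, and the nutation period estimates of [9] are not extended here.
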